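\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\QQQ}{\hat{\mathbb{Q}}}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb{C})}
\newcommand{\hG}{\hat G}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\llangle}{\langle\langle}
\newcommand{\rrangle}{\rangle\rangle}

\begin{document}

\title[Epimorphisms onto even and odd Heckoid groups]
{Epimorphisms from 2-bridge link groups onto even and odd Heckoid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20F06, 57K10}

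\begin{abstract}
Lee and Sakuma characterized the upper-meridian-pair-preserving epimorphisms from $2$-bridge link groups onto even Heckoid groups, and expected the same characterization for odd Heckoid groups. We prove it for all Heckoid groups. We also determine which simple loops on the bridge sphere are conjugate, elliptic or parabolic. Here the odd case has exceptions, all of index $3/2$. Finally, we remove the hypothesis on meridians whenever the source is a knot group or the target is even, and we show that it cannot be removed in general.
\end{abstract}
\maketitle

\section{Introduction}

To a $2$-bridge link $K(r)$ and a number $n\in\frac12\ZZ$ with $n>1$ is associated the \emph{Heckoid group} $G(r;n)$, discovered by Riley \cite{Riley} and defined explicitly by Lee and Sakuma \cite{LS1}. It is called \emph{even} if $n\in\ZZ$ and \emph{odd} otherwise. These groups and the hyperbolic $2$-bridge link groups are exactly the non-free Kleinian groups generated by two non-commuting parabolics \cite{AOPSY}.

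Lee and Sakuma constructed in \cite{LS1} a family of upper-meridian-pair-preserving epimorphisms from $2$-bridge link groups onto $G(r;n)$. In \cite{LS2} they showed that there are no others when $n\in\ZZ$ and $r\notin\ZZ$, by finding all simple loops on the bridge sphere which are trivial in $G(r;n)$. They later classified the conjugate, elliptic and parabolic simple loops \cite{LS3} and treated integral $r$ \cite{LS4}, again for $n\in\ZZ$. These papers use a one-relator presentation, which odd Heckoid groups do not have, and the odd case was left open \cite[Question 2.1 and Remark 2.5(2)]{LS2}. It is the only case that concerns knots, since an even Heckoid group has non-cyclic abelianization.

The first purpose of this paper is to settle these questions for every Heckoid group (Theorems \ref{thm:loops} and \ref{thm:epi}). The expected description of the trivial loops is correct. The descriptions of the conjugate and of the parabolic loops acquire exceptions, for the figure-eight knot and the trivial knot respectively.

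The second purpose is to treat arbitrary epimorphisms. We show that, up to automorphisms of the target, the family of \cite{LS1} contains every epimorphism from a $2$-bridge knot group onto a Heckoid group, and every epimorphism from the group of a non-trivial $2$-bridge link onto an even Heckoid group (Theorem \ref{thm:all}). The counterpart for epimorphisms between $2$-bridge knot groups is \cite[Theorem 8.1]{ALSS}, which builds on \cite{BBRW, LS0}. For integral $r$ the target is a free product of cyclic groups, and our result for knots then overlaps with work of Gonz\'alez-Acu\~na and Ram\'{\i}rez \cite{GR}.

We apply small cancellation theory to a finite extension of $G(r;n)$, which is a one-relator quotient of $(\ZZ/2)^2*\ZZ/2$ for both parities. Section \ref{sec:main} states the results, and Section \ref{sec:tree} describes this extension. Section \ref{sec:sc} develops the small cancellation theory. Theorem \ref{thm:loops} is proved in Section \ref{sec:loops}, and Theorem \ref{thm:all} in Sections \ref{sec:even} and \ref{sec:odd}.

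\section{Main results}\label{sec:main}

We follow the notation of \cite{LS2}. For $s\in\QQQ=\QQ\cup\{\infty\}$, let $\alpha_s$ be the simple loop of slope $s$ on the $4$-punctured bridge sphere. Loops are unoriented, so their conjugacy classes are taken up to inversion. The group of the upper tangle is the free group $F$ on the \emph{upper meridian pair} $(a,b)$. If $u_s\in F$ represents $\alpha_s$, then $G(K(s))=\langle a,b\mid u_s\rangle$. The group $G(r;n)$ is also a quotient of $F$, and it equals $\langle a,b\mid u_r^n\rangle$ when $n\in\ZZ$. An epimorphism $G(K(s))\to G(r;n)$ is \emph{upper-meridian-pair-preserving} if it sends $(a,b)$ to $(a,b)$, up to order, inversion of either member, and simultaneous conjugation.

Put $m=2n$. Let $\Gamma(r;n)$ be the group of automorphisms of the Farey tessellation generated by $s\mapsto -s$, $s\mapsto 2-s$, and the parabolic transformation by $m$ units about $r$. We start from the following result.

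\begin{theorem}[{\cite[Theorem 2.4]{LS1}}]\label{thm:LS}
Slopes in the same $\Gamma(r;n)$-orbit determine the same conjugacy class in $G(r;n)$.
\end{theorem}

Adding an integer to all slopes does not change the problem, so we assume throughout that $r=q/p$, in lowest terms, satisfies $0\le r<1$.

\begin{theorem}\label{thm:loops}
Let $n>1$ be an integer or a half-integer, and write $s\sim s'$ if $s$ and $s'$ lie in the same $\Gamma(r;n)$-orbit. The following hold in $G(r;n)$.
\begin{enumerate}
\item $\alpha_s$ is trivial if and only if $s\sim\infty$. It is non-trivial of finite order if and only if $s\sim r$.
\item $\alpha_s$ is parabolic if and only if $r=0$, $n=3/2$ and $s\sim2/3$.
\item $\alpha_s$ and $\alpha_{s'}$ are conjugate if and only if either $s\sim s'$, or $n=3/2$ and, possibly after exchanging $s$ and $s'$,
\[
r=\tfrac35,\quad s\sim\tfrac6{11},\quad s'\sim\tfrac14
\qquad\text{or}\qquad
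r=\tfrac25,\quad s\sim\tfrac5{11},\quad s'\sim\tfrac34 .
\]
In these two exceptional cases $s\not\sim s'$.
\end{enumerate}
\end{theorem}

Permuting and inverting $a$ and $b$ turns the class $\alpha_s$ in $F$ into $\alpha_s$ or $\alpha_{s+1}$, and both occur. Hence part (1) gives the following.

\begin{theorem}\label{thm:epi}
For all $r$ and $n$, an upper-meridian-pair-preserving epimorphism $G(K(s))\to G(r;n)$ exists if and only if $s\sim\infty$ or $s+1\sim\infty$.
\end{theorem}

The next theorem assumes nothing about the images of meridians.

\begin{theorem}\label{thm:all}
Let $s\in\QQ$, and suppose that $K(s)$ is a knot or that $n$ is an integer. Then every epimorphism $G(K(s))\to G(r;n)$ is an upper-meridian-pair-preserving epimorphism followed by an automorphism of $G(r;n)$. In particular, $G(K(s))$ maps onto $G(r;n)$ if and only if $s\sim\infty$ or $s+1\sim\infty$.
\end{theorem}

Both conclusions fail if the hypothesis is dropped.

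\begin{proposition}\label{prop:example}
The group of the $2$-component link $K(5/24)$ maps onto $G(0;3/2)$, but admits no upper-meridian-pair-preserving epimorphism onto it.
\end{proposition}

\begin{remark}
For $n\in\ZZ$, Theorems \ref{thm:loops} and \ref{thm:epi} are due to Lee and Sakuma \cite{LS2,LS3,LS4}; our proof treats both parities together. We do not classify those epimorphisms from $2$-component link groups onto odd Heckoid groups which fail to preserve the upper meridian pair.
\end{remark}

\section{Extended Heckoid groups and review of basic facts}\label{sec:tree}

The bridge sphere is a $(\ZZ/2)^2$-cover of the orbifold $O=S^2(2,2,2,\infty)$, and $\alpha_s=\beta_s^2$ for the simple loop $\beta_s$ of slope $s$ in $O$. By \cite[Section 3]{LS1},
\[
W:=\pi_1(O)/\llangle\beta_\infty^2\rrangle
=\langle x,y,z\mid x^2,y^2,z^2,(xy)^2\rangle=V*\langle z\rangle ,
\]
where $V=\langle x,y\rangle$, $\beta_\infty=xy$, $\beta_0=xz$ and $\beta_1=yz$. We have $W=F\rtimes V$, with $a=xyz$ and $b=yay$. Thus $y$ exchanges $a$ and $b$, and $xy$ inverts both. Put
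\[
N=\llangle\beta_r^m\rrangle,\qquad \hG=W/N .
\]
By definition, $G=G(r;n)$ is the image of $F$ in $\hG$. Exchanging $x$ and $y$ replaces every slope $s$, including $r$, by $1-s$. We refer to this as \emph{the symmetry}.

Let $T$ be the Cayley tree of $F$, with edges of length $1$. The group $W$ acts simply transitively on its directed edges. The stabilizer of the base vertex $v$ is $V$, and $z$ inverts an edge at $v$. Two distinct edges at a vertex form a \emph{turn}, and they are exchanged by a unique element of the vertex stabilizer. We say that the turn has \emph{type $0$}, has \emph{type $1$}, or is \emph{straight}, according as this element is conjugate to $x$, $y$ or $xy$. For instance, $ab$, $ab^{-1}$ and $a^2$ make turns of these three kinds.

A \emph{mechanical sequence of slope $\tau$} is a sequence $\lfloor(i+1)\tau+\theta\rfloor-\lfloor i\tau+\theta\rfloor$ $(i\in\ZZ)$. It is \emph{balanced}: the sum of any $l$ consecutive terms differs from $l\tau$ by less than $1$. For $s\in[0,1]$ with denominator $p'$, the formula in \cite[Section 3]{LS2} reads
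\begin{equation}\label{eq:word}
u_s=a^{\epsilon_0}b^{\epsilon_1}a^{\epsilon_2}\cdots b^{\epsilon_{2p'-1}},
\qquad \epsilon_i=(-1)^{\lfloor is\rfloor}.
\end{equation}
So the conjugates of $\beta_s^{\pm1}$ are the translations of length $p'$ along the lines of $T$ whose turn types form a mechanical sequence of slope $s$. We call these the \emph{lines of slope $s$}. Up to conjugacy, $\beta_s$ is obtained from one period of this sequence by substituting $xz$ for $0$ and $yz$ for $1$. The word \emph{axis} will always mean a line of slope $r$.

We use the following consequences of the description of Heckoid orbifolds and their hyperbolic structures in \cite[Sections 5 and 6]{LS1}; see also \cite[Section 3]{AOPSY}.

\begin{proposition}\label{prop:facts}
\begin{enumerate}
\item $\hG$ is a non-elementary Kleinian group. Its parabolic elements are the conjugates of the non-trivial powers of $a$.
\item $V$ and $\langle z\rangle$ inject into $\hG$, and the stabilizer of an axis maps onto a dihedral group of order $2m$, in which $\beta_r$ has order $m$. Every finite subgroup of $\hG$ is conjugate into one of these three groups.
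\item If $m$ and $p$ are odd, the conformal boundary of $\mathbb{H}^3/G$ consists of two copies of $S^2(2,m,\infty)$.
\end{enumerate}
\end{proposition}

\section{Small cancellation theory}\label{sec:sc}

In this section $0<r<1$. Let $r^-=q^-/p^-<r<r^+=q^+/p^+$ be the Farey parents of $r$. Thus $p^-+p^+=p$ and $qp^-\equiv1\pmod p$.

The turn sequence of a directed axis is $\lfloor((i+1)q+\eta)/p\rfloor-\lfloor(iq+\eta)/p\rfloor$ for a unique $\eta\in\{0,\dots,p-1\}$. The \emph{height} of the axis at its $i$-th edge is the residue of $iq+\eta$ in $\{0,\dots,p-1\}$. So
\begin{equation}\label{eq:height}
\text{a turn of type $t$ changes the height by $q-pt$.}
\end{equation}
Through each directed edge there is exactly one axis of each height. Reversing the direction replaces a height $\eta$ by $p-1-\eta$. (This ordering of the relators over an edge resembles the stackings of \cite{LW}.)

An edge of a directed axis is a \emph{bottom} edge if the height is $0$, a \emph{top} edge if it is $p-1$, and \emph{special} in either case. Bottom and top edges alternate. A top edge comes $p^+$ steps after a bottom edge, and the next bottom edge comes $p^-$ steps later. The points midway between consecutive special edges are the \emph{centers} of the axis. They are $p/2$ apart, and they are exactly the fixed points of the involutions preserving the axis. For a subpath $P$ of an axis, let $k(P)$ be the number of its special edges.

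A \emph{piece} is a path contained in two different axes. The following is a form of \cite[Lemma 5.3]{LS0}.

\begin{lemma}\label{lem:piece}
Along a common directed path of two different axes, the heights differ by a non-zero constant. The higher axis has no bottom edge there, and the lower axis has no top edge. A subpath $P$ of an axis is a piece if and only if $k(P)\le1$.
\end{lemma}

\begin{proof}
The first two assertions follow from \eqref{eq:height}, and they give $k\le1$ for pieces. Conversely, if $P$ has no top (resp.\ bottom) edge, then raising (resp.\ lowering) all heights by $1$ gives a second axis through $P$.
\end{proof}

By Proposition \ref{prop:facts}(2), $N$ acts freely on $T$, and the stabilizer in $N$ of an axis is generated by a translation of length $mp$. Attach a $2$-cell to $T/N$ for each $N$-orbit of axes. This gives a simply connected complex $X$, on which $\hG$ acts with finite stabilizers. Each $2$-cell has $mp$ edges, of which $2m$ are special. Every closed path in $X$ bounds a reduced disk diagram. If $g\in\hG$ has infinite order, then two homotopic essential closed paths in $X/\langle g\rangle$ bound a reduced annular diagram (see \cite[Chapter V]{LySch} and \cite{MW}).

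We view a diagram $M$ with reduced boundary paths as a cell decomposition of the sphere into \emph{faces} and one or two \emph{outer regions}. We erase the vertices of degree $2$ and call the resulting edges \emph{sides}. A side between two faces is a piece. Every corner is a turn, and the elements of $V$ given by the corners around a vertex have trivial product. Hence the number of non-straight corners at a vertex is even. If no corner is straight, the number of corners of each type is even, and in particular the degree is at least $4$, as in \cite[Section 4]{LS2}. Writing $d$ for degree, Euler's formula gives
\begin{equation}\label{eq:euler}
\sum_{\text{vertices }o}(4-d(o))+\sum_{\text{faces }D}(4-d(D))-\sum_{\text{outer }E}d(E)=4\chi(M).
\end{equation}

We end this section with a local criterion, in the spirit of Greendlinger's lemma, for a subtree of $T$ to embed in $X$. It is used only in Section \ref{sec:odd}.

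\begin{definition}\label{def:chain}
Let $H$ be a subgroup of $W$ and $\cT$ an $H$-invariant subtree of $T$. An axis is \emph{inner} if it lies in $\cT$ and $H$ contains its translations of length $mp$. An \emph{arc} is a path in $\cT$ together with a non-inner axis containing it.

A \emph{chain} is a reduced path $P_1\cdots P_l$, with $l\ge2$, made of arcs such that:
\begin{enumerate}
\item $k(P_1)=k(P_l)=4$, and $k(P_i)=3$ for $1<i<l$;
\item at the \emph{junction} $\zeta_i$ of $P_i$ and $P_{i+1}$, the two axes share a segment $[\zeta_i,\zeta_i']$ which meets the chain only in $\zeta_i$ and contains a special edge of each axis.
\end{enumerate}
Note that a chain makes a straight turn at each junction.
\end{definition}

\begin{proposition}\label{prop:key}
Suppose that $k(P)\le m+1$ for every arc $P$, and that there is no chain if $m=3$. Then $N$-equivalent vertices of $\cT$ are $(H\cap N)$-equivalent.
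\end{proposition}

\begin{proof}
Suppose not. Choose a path $\pi$ in $\cT$ whose ends are equivalent under $N$ but not under $H\cap N$, and a disk diagram $M$ for its image in $X$, minimizing first the area and then the length. Then $\pi$ and $M$ are reduced. No face along $\pi$ comes from an inner axis, since otherwise we could push $\pi$ across it. Also $M$ is homeomorphic to a disk. Indeed, if a proper subpath of $\pi$ bounded a subdiagram, its ends would be $(H\cap N)$-equivalent by minimality, and we could delete it.

Call an interior side with both ends on $\partial M$ a \emph{chord}. If there are chords, replace $M$ by an innermost subdisk bounded by a chord $\sigma$ and a subpath of $\pi$, which we rename $\pi$. In either case keep the ends of $\pi$ as vertices. These ends, together with $\sigma$, contribute at most $3$ to the left side of \eqref{eq:euler}. Let $b(D)$ be the number of sides of $D$ in $\pi$, and let $n_3$ be the number of vertices of degree $3$ in the interior of $\pi$. Then
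\begin{equation}\label{eq:leaf}
n_3+\sum_D\bigl(4-d(D)-b(D)\bigr)\ge1 .
\end{equation}

A face with $b=0$ contributes negatively, since $d\ge2m$. Suppose $b(D)\ge2$. As no chord remains, successive sides of $D$ in $\pi$ are separated by at least two other sides, unless they are the last and the first side of $\pi$. So $D$ contributes at most $-2b$, or at most $2-2b$ in the exceptional case. This cancels all vertices counted by $n_3$ at the ends of these sides.

Suppose $D$ has a single side $P$ in $\pi$. Its other sides are pieces, and there are at least two of them. So $D$ contributes at most $k(P)-2m+2-n_0$, where $n_0$ counts the other sides containing no special edge of $D$.

Call a vertex of degree $3$ \emph{tight} if both adjacent faces have $b=1$ and the interior side at the vertex contains a special edge of each. The estimates above cancel every other vertex counted by $n_3$. So by \eqref{eq:leaf} there is a run of consecutive sides $P$ of $\pi$, joined at tight vertices, with
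\[
\sum\bigl(k(P)-2m+3\bigr)\ge2 .
\]
Each term is at most $4-m$. Hence $m=3$, and two terms equal to $1$ are separated only by terms equal to $0$. These sides form a chain, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:loops}}\label{sec:loops}

Since $m\ge3$, the element $\alpha_r=\beta_r^2$ is non-trivial of finite order. By Theorem \ref{thm:LS}, it remains to study $\alpha_s$ for $s$ in a set $I$ meeting all orbits other than those of $r$ and $\infty$. The deck group of the bridge sphere over $O$ preserves each $\alpha_s$, so two of these loops are conjugate in $G$ if and only if they are conjugate in $\hG$.

\subsection{The case $r=0$}\label{sub:zero}
Here $\Gamma(0;n)$ contains the reflection $s\mapsto s/(ms-1)$, which lowers the denominator of any $s\in(0,2/m)$. So we may take $I=[2/m,1]$. With $t=xy$ and $c=xz$ we have $\hG=\langle t,c\mid t^2,c^m\rangle\rtimes\langle x\rangle$, where $x$ fixes $t$ and inverts $c$.

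For $s\in I$, the element $\beta_s$ is conjugate to a product $\prod tc^{\nu_i}$, where the $\nu_i\in\{\lfloor1/s\rfloor,\lceil1/s\rceil\}$ have mean $1/s\le m/2$. As $0<\nu_i<m$, this product is cyclically reduced and has infinite order. Conjugation in $\hG$ and inversion preserve the cyclic sequence $(\nu_i)$ up to reversal and the simultaneous substitution $\nu_i\mapsto m-\nu_i$. So if $\alpha_s$ and $\alpha_{s'}$ are conjugate and $s'\in I$, then $1/s'\in\{1/s,\,m-1/s\}$, whence $s=s'$.

Finally, $a^2=tc^{m-1}tc$. So $\alpha_s$ is parabolic exactly when the $\nu_i$ alternate between $1$ and $m-1$, that is, when $m=3$ and $s=2/3$.

\subsection{Intersections of a line with the axes}
From now on $0<r<1$. Fix integers $J,J'\ge1$ with $J+J'=m-1$, and put
\[
r_1=\frac{q^-+Jq}{p^-+Jp},\qquad r_2=\frac{q^++J'q}{p^++J'p},\qquad I=[0,r_1]\cup[r_2,1].
\]
By \cite[Theorem 2.2]{LS2}, every orbit meets $I\cup\{r,\infty\}$, and the only pair of distinct equivalent points in this set is $\{r_1,r_2\}$.

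Let $0\le s<r$, and define $\tau$ by $s=(q^-+\tau q)/(p^-+\tau p)$. Equivalently, $p^-+\tau p=1/(p(r-s))$. Let $L$ be a directed line of slope $s$ with edges $e_i$. Write the type of the turn after $e_i$ as $\lfloor(i+1)s+\theta\rfloor-\lfloor is+\theta\rfloor$, with $\theta$ irrational. Put
\[
\mu(i)=p(is+\theta)-qi,\qquad \lambda_i=p\lfloor is+\theta\rfloor-qi .
\]
The function $\mu$ is decreasing. If an axis has height $\eta$ at $e_i$, we call $\lambda_i+\eta$ its \emph{level}. By \eqref{eq:height}, this does not depend on the choice of the common edge. For $j\in\ZZ$, let $\xi_j$ be the largest integer $\xi$ with $-q\xi\equiv j\pmod p$ and $\mu(\xi)>j$. Then $\xi_j=-jp^-+p\lfloor\theta'-j\tau\rfloor$ for a constant $\theta'$, so
\begin{equation}\label{eq:xi}
\xi_j-\xi_{j+1}=p^-+\nu_jp,\qquad\text{where $(\nu_j)$ is mechanical of slope $\tau$.}
\end{equation}

\begin{lemma}\label{lem:strip}
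Let $P$ be a common subpath of $L$ and an axis $\cA$ of level $j$, with $k(P)\ge2$. Let $L_j$ consist of the edges $e_i$ with $\xi_{j+1}<i<\xi_j+p$.
\begin{enumerate}
\item $P\subset L_j$ and $k(P)\le2\nu_j+2$. If equality holds, the first special edge of $P$ is a bottom edge and the last is a top edge.
\item If $\tau\ge0$, then $L\cap\cA=L_j$.
\item If another such path follows $P$ on $L$, its level is at most $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The axis follows $L$ exactly as long as $\lambda_i\le j<\lambda_i+p$. Reading congruences modulo $p$, this condition fails if and only if
\begin{align*}
&i\equiv\xi_{j'}\text{ and }i\le\xi_{j'}\text{ for some }j'>j,\quad\text{or}\\
&i\equiv\xi_{j'}\text{ and }i\ge\xi_{j'}+p\text{ for some }j'\le j .
\end{align*}
In particular it fails at $\xi_{j+1}$ and at $\xi_j+p$. A bottom edge $e_i$ has $i\equiv\xi_j$ and $i\le\xi_j$. A top edge has $i\equiv\xi_{j+1}$ and $i>\xi_{j+1}$. Since $P$ contains both kinds, $P\subset L_j$. By \eqref{eq:xi}, $L_j$ contains $\nu_j+1$ indices of each kind, beginning with a bottom one. This proves (1).

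If $\tau\ge0$, then $\xi_j$ is decreasing in $j$, so the condition holds throughout $L_j$. This proves (2).

Finally, $\mu<j+1$ at a top edge of level $j$, and $\mu>j'$ at a bottom edge of level $j'$. As $\mu$ decreases, (3) follows.
\end{proof}

For $s>r$ the symmetry gives the same statements, with $r^+$ in place of $r^-$, with top and bottom exchanged, and with levels increasing. For $s\in I$ we have $\tau\le m-2$. Hence
\begin{equation}\label{eq:bound}
k(P)\le2m-2
\end{equation}
for every common subpath $P$ of an axis and a line of slope $s\in I$.

\subsection{Proof of (1) and (2)}
Let $M$ be a reduced diagram whose boundary paths lift to lines with slopes in $I$. Suppose that its $1$-skeleton is not a circle. Let $b(D)$ be the number of outer sides of a face $D$, and let $b_0$ be the number of sides adjacent to no face. Then \eqref{eq:euler} becomes
\begin{equation}\label{eq:curv}
\sum_o(4-d(o))+\sum_D\bigl(4-d(D)-b(D)\bigr)-2b_0=4\chi(M).
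\end{equation}
No term on the left is positive. Indeed, $d(o)\ge4$ because no corner is straight. Also $d(D)\ge2m$ if $b(D)=0$, and $d(D)\ge3$ if $b(D)=1$, by \eqref{eq:bound}. So $M$ is not a disk diagram. A disk diagram consisting of a single face is excluded by \eqref{eq:bound} as well. Thus $\alpha_s$ has infinite order for $s\in I$, which proves (1).

Suppose $\alpha_s$ is parabolic for some $s\in I$. Then there is a reduced annular diagram with outer regions $E$, of slope $s$, and $E'$, all of whose corners are straight. A side between $E'$ and a face is a single edge, so it has $k\le1$. Now let $b(D)$ count only the sides on $E$. Let $b_0$ count the sides of $E$ adjacent to no face, and let $\sigma(o)$ count the straight corners at $o$. Then
\[
\sum_o\bigl(4-d(o)-\sigma(o)\bigr)+\sum_D\bigl(4-d(D)-b(D)\bigr)-b_0=0 .
\]
Since $d(o)+\sigma(o)$ is even, again no term is positive, so all vanish. As $b_0=0$, some face has a side on $E'$. It must be a triangle with another side on $E$. The vertex between these two sides has degree $3$, so its third side separates $E$ from $E'$. This contradicts $b_0=0$ and proves (2).

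\subsection{Proof of (3)}
Let $s\ne s'$ be points of $I$, and let $M$ be a reduced annular diagram whose outer regions $E$ and $E'$ are bounded by $\alpha_s$ and $\alpha_{s'}$. By the symmetry we may assume $s<r$. Let $L,L'$ be the corresponding lines and $\tau,\tau'$ their parameters.

All terms of \eqref{eq:curv} vanish. So $b_0=0$, all vertices have degree $4$, and each face is either a bigon with two outer sides or a triangle with one. Let $P_i\subset\partial D_i$ be the successive sides of $E$. Let $\Phi_i$ be the region opposite to $E$ at the vertex between $P_i$ and $P_{i+1}$. If $\Phi_i$ is outer, then $D_i$ and $D_{i+1}$ are bigons. Otherwise $D_i,\Phi_i,D_{i+1}$ are triangles. So $M$ has one of the following shapes.
\begin{itemize}
\item[(B)] A cyclic row of bigons $D_i$, whose other sides $P_i'$ form $\partial E'$. Here $k(P_i)+k(P_i')=2m$, and both terms are at least $2$.
\item[(T)] A band of triangles $D_1,\Phi_1,D_2,\Phi_2,\dots$, where the outer sides of the $\Phi_i$ form $\partial E'$. In each face the outer side has $k=2m-2$, and the other two sides have $k=1$.
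\end{itemize}

Direct the boundaries of the faces coherently. At the vertex between $P_1$ and $P_2$, let $\partial D_1$ read $ef$ and $\partial D_2$ read $f'e'$, where $e\subset P_1$ and $e'\subset P_2$. Let $\eta_1,\eta_2$ be the heights on these two faces, and let $t_E,t_1,t_\Phi,t_2$ be the types of the four corners. Put
\[
\Delta=\eta_2(e')-\eta_1(e)+pt_E-q,\qquad
\Delta'=\eta_1(f)-\eta_2(f')+pt_\Phi-q .
\]
Then $|\Delta|,|\Delta'|<2p$, and \eqref{eq:height} gives
\begin{equation}\label{eq:vertex}
\Delta+\Delta'=p\,(t_E+t_\Phi-t_1-t_2)\in\{0,\pm2p\}.
\end{equation}
The number $\Delta$ is the change of level from $P_1$ to $P_2$. So $\Delta\le0$ by Lemma \ref{lem:strip}(3), and $\Delta=0$ only if $P_1P_2$ lies in one axis.

In shape (B), $\Delta'$ is likewise the change of level from $P_2'$ to $P_1'$ along $L'$. If one of $\Delta,\Delta'$ vanishes, so does the other, and then $k(P_1P_2)+k(P_2'P_1')=4m$, contrary to \eqref{eq:bound}. Hence $\Delta<0$, and $\Delta'$ has the sign of $s'-r$.

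In shape (T), \eqref{eq:bound} gives $\Delta<0$ at once. By Lemma \ref{lem:strip}(1), the side through $f$ contains a bottom edge of $D_1$, and the side through $f'$ contains a top edge of $D_2$. Let $\eta$ be the height on $\Phi_1$ in the direction of $f'f$. By Lemma \ref{lem:piece},
\[
\Delta'=\bigl(\eta_1(f)-\eta(f)\bigr)+\bigl(\eta(f')-\eta_2(f')\bigr)<0 .
\]
Moreover, in the direction of $\partial\Phi_1$, the side through $f$ follows the outer side and contains a bottom edge of $\Phi_1$. So the last special edge of the outer side is a top edge, and therefore $s'<r$.

The same holds at every vertex of $\partial E$. We distinguish two cases.

\medskip
\noindent{\bf Case 1.} {\it $s<r<s'$.}
\medskip

The shape is (B), and $\Delta'=-\Delta=:d$ by \eqref{eq:vertex}. Suppose $\tau'\le0$. Then $k(P_1')=2$ and $k(P_1)=2m-2$. By Lemma \ref{lem:strip}(1), the last special edge of $P_1$ and the first of $P_1'$ are both top edges, which is impossible. So $\tau'>0$, and likewise $\tau>0$. That is, $r^-<s<s'<r^+$.

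Since $t_E+t_\Phi=t_1+t_2$, we have $t_E=t_1$ or $t_E=t_2$. After lifting to $T$, this means $f=e'$ or $f'=e$. So the axes of $D_1$ and $D_2$ meet in a directed path $Z$ through the vertex, on which the first is higher by $d$. In particular $|Z|\le p-d$. The higher axis enters $Z$ by a turn of type $0$ and leaves it by a turn of type $1$, and the lower axis does the opposite.

None of $P_1,P_2,P_1',P_2'$ is a piece, so each extends beyond $Z$. Therefore, if $\mathbf t$ is the turn sequence of $Z$, then $L$ contains $0\mathbf t0$ and $L'$ contains $1\mathbf t1$. Let $h$ be the sum of the terms of $\mathbf t$. Since both lines are balanced,
\[
r^-<s<\frac{h+1}{|Z|+1}<s'<r^+ .
\]
Every fraction strictly between $r^-$ and $r^+$ has denominator at least $p$. Hence $d=1$.

This holds at every vertex. So if $M$ has $l$ faces, the level changes by $l$ around each boundary path. The two paths therefore have lengths $l(p^-+\tau p)$ and $l(p^++\tau'p)$. The sum of these lengths is $lmp$, so $\tau+\tau'=m-1$. Hence $(s,s')=(r_1,r_2)$, and $s\sim s'$.

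\medskip
\noindent{\bf Case 2.} {\it $s,s'<r$.}
\medskip

By \eqref{eq:vertex}, $t_E=t_\Phi=0$ and $t_1=t_2=1$ at every vertex. So each outer side is the whole intersection of its axis with $L$ or $L'$. After exchanging $s$ and $s'$ if necessary, some $P_i$ has $k\ge3$. Then $\tau>0$, and $P_i=L_{j_i}$, where $j_i$ is the level of $P_i$. Put $d=j_1-j_2$. Since $P_2$ begins where $P_1$ ends, \eqref{eq:xi} gives
\[
p-1=\xi_{j_2+1}-\xi_{j_1}=(d-1)p^-+p\sum_{j_2<j<j_1}\nu_j .
\]
Hence $(d-1)p^-=p-1$, so $d\ge2$ depends only on $r$. Also $\nu_j=0$ unless $j\equiv j_1\pmod d$. The sequence $(\nu_j)$ therefore consists of $0$'s and $1$'s. The distances between successive $1$'s are multiples of $d$ and differ by at most one, so they are all equal. Thus $\tau=1/(dh)$ for an integer $h\ge1$. Every $h$-th side $P_i$ has $k=4$, and the others have $k=2$.

If $\tau'>0$, then in the same way $\tau'=1/(dh')$. In shape (T) we get $h=h'=1$. In shape (B) we get either $m=4$ and $h=h'=1$, or $m=3$ and $1/h+1/h'=1$. In all cases $h=h'$, contrary to $s\ne s'$.

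So $\tau'\le0$. Then the shape is (B), $k(P_i')=2$, $m=3$ and $h=1$. Put $u=p^-$. We have
\[
p=(d-1)u+1,\qquad q=p-(d-1),\qquad s=\frac{d(u-1)+q}{du+p}.
\]
Starting from a bottom edge, the turn sequence of an axis has period $(01^{u-1})^{d-1}1$. Each $P_i$ has $2p+u-1=du+p$ edges, so $M$ has two faces. The complementary side $P_i'$ runs from a bottom edge to the next top edge inclusive. So the turn sequence of $L'$ is a repetition of
\[
(01^{u-1})^{d-2}\,00 .
\]
If $u=1$ or $d=2$, then $s'=0$. This is impossible, since $\alpha_0$ has length $2$ while $\partial E'$ has length at least $4$. So the sequence contains both $1$ and $000$. Being balanced, it contains neither $11$ nor $101$. Hence $u=2$ and $d=3$, that is,
\[
r=3/5,\qquad s=6/11,\qquad s'=1/4 .
\]
The symmetry gives the second exceptional triple.

\medskip
It remains to check that the exception occurs. Let $r=3/5$ and $m=3$, and write $[\mathbf t]$ for the element obtained from $\mathbf t$ by $0\mapsto xz$, $1\mapsto yz$. Put $g=z[1010110101]$ and $g'=z[010]$. Then $g'$ is a palindrome of odd length in involutions, so $g'^2=1$. The relation $[11010]^3=1$ reads $yg\,yg'=1$. Hence
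\[
\beta_{6/11}=xg=xyg'y=y(xg')y=y\,\beta_{1/4}\,y .
\]
Both slopes lie in $[0,r_1]=[0,4/7]$, so they are inequivalent. This completes the proof of Theorem \ref{thm:loops}.\qed

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $r=0$ and $m=3$. Then $xz=\beta_0^4\in G$, so $y\in G$ and $G=\langle a,y\rangle$. Since $yay=b$, formula \eqref{eq:word} gives $u_{5/24}(a,y)=u_{5/12}(a,b)$. The reflections in $\Gamma(0;3/2)$ give $5/12\sim5/3\sim1/3\sim\infty$. So $(a,b)\mapsto(a,y)$ defines an epimorphism $G(K(5/24))\to G$.

On the other hand, $5/24\sim5/9\sim5/6$ and $29/24\sim19/24$. Both $5/6$ and $19/24$ lie in $[2/3,1]$, so by Section \ref{sub:zero} neither is equivalent to $\infty$. Now apply Theorem \ref{thm:epi}.
\end{proof}

\section{Proof of Theorem \ref{thm:all} for even Heckoid groups}\label{sec:even}

Let $n\ge2$ be an integer and put $u=u_r$, so that $G=\langle a,b\mid u^n\rangle$. By the symmetry we may assume $r\le1/2$. We use two theorems on two-generator one-relator groups with torsion.

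Pride \cite{Pride} proved that every generating pair of such a group is carried by an automorphism to the image of a basis of $F$. So we may assume that the given epimorphism sends $(a,b)$ to the image of a basis $(A,B)$. Then $u'=u_s(A,B)$ is non-trivial in $F$ and trivial in $G$. We may permute, invert and simultaneously conjugate $A$ and $B$, at the cost of changing $s$, and we may keep $s$ in $[0,1]$. It suffices to show that, after such a change, $(a,b)\mapsto(A,B)$ preserves the cyclic word $u$ up to inversion. This is clear if $r=1/2$, since then $u=aba^{-1}b^{-1}$. So let $r<1/2$.

Newman's theorem (\cite{Newman}, \cite[Theorem IV.5.5]{LySch}) says that, in any basis, the cyclic word $u'$ contains a subword of the cyclic word $u^{\pm n}$ of length greater than $(n-1)|u|$. Hence:
\begin{itemize}
\item[($*$)] in any basis $(g,h)$, if the cyclic word $u$ contains $g^{\pm2}$, then so does $u'$.
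\end{itemize}
(A cyclic word of length one is regarded as containing the square of its letter.) In particular, $A^{\pm1}$ and $B^{\pm1}$ alternate in $u$.

The primitive elements of $F$, up to conjugation and inversion, are the vertices of a Farey tessellation whose edges are the bases. For a basis $(g,h)$, let $i(g)$ be the number of letters $h^{\pm1}$ in the cyclic word $u$. It depends only on the vertex $g$. We have
\[
i(gh^{\pm1})=i(g)+i(h)-2\,\#\{\text{occurrences of $gh^{\pm1}$ or its inverse}\}.
\]
Each letter lies in at most one of the occurrences counted for the two signs. So
\begin{equation}\label{eq:convex}
i(gh)+i(gh^{-1})\ge2\max\{i(g),i(h)\}.
\end{equation}
Put $c=ab$. Then $i(A)=i(B)$, $i(a)=i(b)=p$, $i(c)=2q<p$ and $i(ab^{-1})=2p-2q>p$.

Follow the triangles leading from the edge $\{a,b\}$ to the edge $\{A,B\}$. Suppose the value of $i$ at a new vertex exceeds its values at both ends of the edge just crossed. By \eqref{eq:convex} the same then happens at every later step, contradicting $i(A)=i(B)$. So the first new vertex, if there is one, is $c$. By \eqref{eq:convex} and induction, every later new vertex has value $p$, and every later edge crossed contains $c$. Thus we may assume that, for some $j\in\ZZ$,
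\[
A=c^ja,\qquad AB=c .
\]

Cut the cyclic word $u$ into \emph{runs}, that is, maximal subwords in $a,b$ of constant sign. When $u$ is rewritten in $a$ and $c$, each change of sign gives one letter $a^{\pm1}$, and each run gives the power of $c$ between two such letters. Up to inversion, the odd runs $(ab)^ka$ and $(ba)^kb$ give $ac^ka$ and $ac^{-k-1}a$, while the even runs give $a^{\pm1}c^ka^{\mp1}$.

If there is no odd run, then $a\mapsto c^ja$, $c\mapsto c$ preserves the cyclic word $u$, and we are done. Otherwise both kinds of odd run occur. They have a common length $2k+1$, because run lengths differ by at most one. So $u$ contains $g^{\pm2}$ in the basis $(g,c)$, where $g=c^la$, for $l=k$ and for $l=-k-1$. The same analysis of $u'$ in $A$ and $B$ shows that $u'$ has this property at most for $l\in\{k'+j,\,-k'-1+j\}$, for some $k'$. By ($*$) the two pairs coincide. Comparing their sums gives $j=0$.\qed

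\section{Proof of Theorem \ref{thm:all} for odd Heckoid groups}\label{sec:odd}

Let $m$ be odd, let $K(s)$ be a knot, and let $(A,B)$ be the image of $(a,b)$ under an epimorphism $G(K(s))\to G$.

Suppose $p$ is even. Let $\rho,\rho'$ be involutions generating the dihedral group of order $8$, and put $\kappa=(\rho\rho')^2$. The map $(x,y,z)\mapsto(\rho,\rho\kappa^{p/2},\rho')$ sends $\beta_r$ to $\kappa^{(1+q)p/2}=1$, and it sends $G$ onto $\langle\rho',\kappa\rangle\cong(\ZZ/2)^2$. This is impossible for a quotient of a knot group.

So $p$ is odd, and by the symmetry we may assume that $q$ is even. Then $z\mapsto x$ defines a retraction $\pi:\hG\to V$ with $\pi(G)=\langle y\rangle$. Since $\beta_r\in G$ and $\beta_r\in Fy$, we have $y\in G$. Hence $[\hG:G]=2$. The main step is the following.

\begin{proposition}\label{prop:inv}
Let $z'\in\hG$ be an involution with $\langle V,z'\rangle=\hG$. Then some automorphism of $\hG$ preserving $G$ and $V$ takes $z'$ to $z$.
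\end{proposition}

We first deduce the theorem. The use of symmetries of a generating pair follows an idea of Boileau, employed in \cite{ALSS} for parabolic pairs.

By Proposition \ref{prop:facts}(3), an orientation-preserving isometry of $\mathbb{H}^3/G$ which preserves a component of the conformal boundary is the identity. So $G$ has index at most $2$ in its normalizer in $\PSL$, and this normalizer is $\hG$. As $K(s)$ is a knot, $A$ and $B$ have lifts with equal traces. So the irreducible pairs $(A,B)$, $(B,A)$ and $(A^{-1},B^{-1})$ are conjugate in $\PSL$. Let $y'\in\hG$ exchange $A$ and $B$, and let $h\in\hG$ invert both. Since $G$ is non-elementary, it has trivial centralizer, and $\langle y',h\rangle\cong(\ZZ/2)^2$. By Proposition \ref{prop:facts}(2) we may assume, after a conjugation, that $\langle y',h\rangle=V$.

Now $z'=hA$ is an involution with $\langle V,z'\rangle=\hG$. By Proposition \ref{prop:inv} we may assume $z'=z$. Since $\pi(A)=\pi(B)$ generates $\langle y\rangle$, we get $h=\pi(Az)=xy$. Hence $A=a$ and $B=y'ay'=b^{\pm1}$, which proves Theorem \ref{thm:all}.

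\begin{proof}[Proof of Proposition \ref{prop:inv}]
Suppose first that $p=1$, so that $\hG=V*_{\langle x\rangle}\langle x,z\rangle$. In the Bass--Serre tree, let $\Sigma$ be the union of the two edges at the vertex fixed by $V$. As $m$ is odd, no non-trivial element of $V$ fixes an edge outside $\Sigma$. If $z'$ fixed no point of $\Sigma$, ping-pong would give $\hG\cong V*\ZZ/2$, which has no element of order $m$. So a $V$-conjugate of $z'$ equals $x(xz)^k$, and $k$ is prime to $m$ because $V$ and $z'$ generate. The automorphism which fixes $V$ and sends $(xz)^k$ to $xz$ preserves $G=\langle y,xz\rangle$, as required.

Now let $p\ge3$. We show that $z'$ is conjugate to $z$ by an element of $V$. We write $|oo'|$ for distance in $T$ and identify special edges with their midpoints.

\medskip
\noindent{\bf Step 1.} {\it Construction of a subgroup $H$ and a subtree $\cT$.}
\medskip

The centers of an axis are alternately vertices and midpoints of edges. Since $q$ is even, the turn at a vertex center has type $0$. So exactly two axes have $v$ as a center, say $\cA_0$ and $y\cA_0$, and $x$ preserves both. Let $S=[v,w]\subset\cA_0$ have length $mp/2$, and let $\tilde x$ be the involution fixing the edge midpoint $w$. Then $x\tilde x\in N$, and $\cA_0$ is the only axis with center $w$. Let $C$ be the distance from $v$ to the second special edge of $S$. Note that $C<p$.

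Let $\cF\subset T$ be the set of fixed points of those involutions of $W$ which map to $V$-conjugates of $z'$. For $\omega\in\cF$, let $z_\omega$ be such an involution fixing $\omega$. The set $\cF$ is $VN$-invariant, and it is non-empty by Proposition \ref{prop:facts}(2). It contains neither $v$ nor $w$, since $z'\notin V$. We choose a point $\omega\in\cF$ and a segment $\delta$ as follows.

\smallskip
\emph{Case 1: $\cF$ contains a point $\omega\in S$ with $|v\omega|\le p$.} Put $\delta=[v,\omega]$.

We include here the situation where a $V$-conjugate of $z'$ lies in the image of the stabilizer of $\cA_0$. In that situation we take for $\omega$ the center in $S$ with $|v\omega|=p/2$, and we \emph{replace} $z'$ by the reflection of $\cA_0$ in $\omega$. This reflection and $x$ generate the stabilizer, so $V$ and $z'$ still generate $\hG$.

\smallskip
If Case 1 does not hold, define functions on $T$ by
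\[
\varphi(o)=\min_{o'\in S,\ g\in VN}\bigl(\min\{|vo'|,C\}+|(go')o|\bigr),
\qquad \psi(o)=\operatorname{dist}(o,\cF).
\]
They are $VN$-invariant and $1$-Lipschitz, and $\varphi\le C$ on $\cA_0$. Choose $o_0\in S$ and $\omega\in\cF$ minimizing $\min\{|vo_0|,C\}+|o_0\omega|$, and then minimizing $|o_0\omega|$. Either $o_0=\omega$ and $|v\omega|>p$, or $o_0\ne v$ is a vertex at which $[o_0,\omega]$ leaves $\cA_0$.

\smallskip
\emph{Case 2: $|vo_0|<C$.} Put $\delta=[v,\omega]$.

\emph{Case 3: $|vo_0|>C$.} Put $\delta=[o_0,\omega]$, which may be a point.

\smallskip
In Cases 2 and 3, the function $\varphi+\psi$ attains its minimum at every point of $\delta$. Along $\delta$, the function $\varphi$ increases at unit speed from $0$ (in Case 2) or from $C$ (in Case 3), and $\psi$ decreases at unit speed to $0$.

In all cases put $\gamma=\delta\cup z_\omega\delta$. A \emph{copy} of a subset of $T$ will mean an $H$-translate of it.

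In Cases 1 and 2, let $H=\langle V,z_\omega\rangle$ and $\cT=H\delta$. Point stabilizers in $W$ act freely on directions. So $\cT$ is a tree made of copies of $\gamma$, four of which meet at each copy of $v$.

In Case 3, let $\Lambda$ be the line invariant under $\langle\tilde x,z_\omega\rangle$, and put $Q=\Lambda\cap\cA_0$. Then $Q$ does not contain the second special edge of $S$. This is clear if $o_0\ne\omega$, since then $Q=[o_0,\tilde xo_0]$. If $o_0=\omega$ and $Q$ contained that edge, then $Q\cap z_\omega Q$ would contain it and also the third special edge, which is nearer to $\omega$. Then $z_\omega$ would preserve $\cA_0$, and we would be in Case 1. So the segment from $v$ to $Q$, which we call the \emph{bridge}, is not a piece.

Let $H=\langle V,\tilde x,z_\omega\rangle$, and let $\cT$ be the union of the copies of $\Lambda$ and of the bridge. Freeness on directions again shows that $\cT$ is a tree made of disjoint copies of $\Lambda$, joined to the copies of $v$ by non-overlapping bridges. The axis $\cA_0$ is inner, and no arc contains a bridge. So an arc either lies in two bridges, or consists of a path in a copy of $\Lambda$ extended at each end by at most a piece in a bridge.

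In each case we shall verify the hypotheses of Proposition \ref{prop:key}. This will finish the proof. Indeed $HN=W$, so every vertex of $\cT$ is then a copy of $v$ and has valence $4$. This is possible only in Case 1 with $|\delta|=1/2$. Then $z'$ was not replaced, and $z_\omega$ is a $V$-conjugate of $z$.

\medskip
\noindent{\bf Step 2.} {\it The hypotheses hold if $\gamma$ is a piece or a point.}
\medskip

It suffices to show that every arc $P$ has $k(P)\le4$, and that if $k(P)=4$ then $\cT$ has no straight turn at either end of $P$.

In Cases 1 and 2, suppose that two special edges of $P$ at distance $p$ lie in copies of $\gamma$ contained in $P$. Say both are top edges. Some $g\in H$ takes the first copy to the second, preserving the direction of $P$. The axis $\cA$ of $P$ and the axis $g\cA$ both have a top edge in the second copy, so $g\cA=\cA$ by Lemma \ref{lem:piece}. Then $g$ translates $\cA$ by $p$, and $\cA$ is inner, a contradiction. So the complete copies of $\gamma$ in $P$ contain at most two special edges. Each incomplete copy at an end of $P$ contains at most one. As $\gamma$ has no straight turn, the assertion follows.

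In Case 3, suppose that an arc $P\subset\Lambda$ has consecutive special edges $e_1,e_2,e_3$. The copies of $Q$ and $\gamma$ cover $\Lambda$. Let $K$ be one containing $e_2$, and let $\iota$ be the reflection of $\Lambda$ preserving $K$. As $K\cap P$ is a piece, $K$ lies between $e_1$ and $e_3$. So $P\cap\iota P$ contains $e_2$ and one of $e_1,e_3$, and hence $\iota$ preserves the axis of $P$. Then $\iota e_2$ is a second special edge in $K$, which is absurd. Thus arcs in $\Lambda$ have $k\le2$. So all arcs have $k\le4$, with equality only if both ends are interior points of bridges.

\medskip
From now on $\gamma$ is neither a piece nor a point. Consider an arc $P$ which passes from one copy of $\delta$ to an adjacent one, through a copy $o$ of $v$, $w$ or $\omega$. Let $\iota\in H$ be the involution which fixes $o$ and exchanges the two copies. We call $P$ \emph{symmetric at $o$} if $\iota$ preserves its axis; then $o$ is a center. Otherwise $P\cap\iota P$ is a piece, so it contains no copy of $\gamma$. This gives the following.
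\begin{itemize}
\item[(F)] If $P$ is not symmetric at $o$, then the shorter of the two parts into which $o$ cuts $P$ ends in the first copy of $\gamma$ that it runs along. It is mapped by $\iota$ into the other part, and together with its image it forms a piece.
\end{itemize}

\noindent{\bf Step 3.} {\it Every junction of a chain is an interior point of a copy of $\delta$.}
\medskip

Other straight turns can occur only at copies of $v$, of $\omega$ and, in Case 3, of $o_0$.

In Case 3, an arc ending at $v$ lies in a bridge, so $v$ is not a junction. Suppose $o_0$ is a junction. One of the two arcs leaves $o_0$ along $\cA_0$. It can neither cross a bridge nor make the corresponding straight turn at $\tilde xo_0$. So it stays in $\cA_0$ and is a piece, which is impossible.

In the remaining cases, an involution $\iota\in H$ exchanges the directions of $P_i$ and $P_{i+1}$ at the junction. It moves the direction of $[\zeta_i,\zeta_i']$, so $\iota P_i$ and $P_{i+1}$ have different axes, and $\iota P_i\cap P_{i+1}$ is a piece. At $v$, this intersection is one of the two arcs or contains a copy of $\gamma$, a contradiction. At $\omega$, we conclude in the same way that $\delta$ is a piece. But no arc crosses the straight turn at a copy of $\omega$. So every arc is then a union of at most three pieces, contradicting $k(P_1)=4$.

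\medskip
\noindent{\bf Step 4.} {\it The hypotheses hold in Case 1.}
\medskip

There is no chain, by Step 3, since $\delta\subset\cA_0$ has no straight turn. Suppose an arc $P$ has special edges $e_1,\dots,e_5$. Let $P^\circ$ run from the center after $e_1$ to the center before $e_5$; it has length $3p/2$. By (F), $P$ is symmetric at every copy of $v$ or $\omega$ in $P^\circ$, so these points are centers. They occur along $P$ at intervals of $|\delta|\le p$, so $P^\circ$ contains two consecutive ones. After a translation, the axis of $P$ is therefore $\cA_0$ and is preserved by $z_\omega$. But then $z'$ was replaced in Step 1, and $\cA_0$ is inner. This contradiction shows that $k(P)\le4$ for all arcs.

\medskip
\noindent{\bf Step 5.} {\it In Cases 2 and 3, every arc has $k\le m+1$.}
\medskip

Let $P$ be an arc with special edges $e_1,\dots,e_k$, where $k\ge3$. It is not symmetric at a copy of $v$ or $w$. Indeed, in Case 2 the segment $\cA_0\cap\cT$ has at most two special edges, and in Case 3 the axis $\cA_0$ is inner.

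By (F), we can therefore translate $P$ so that each component of $P-\gamma$ is a piece. More precisely, each component either lies in a copy of $\cA_0$ (in Case 3), or ends in an adjacent copy of $\gamma$ and lies in the piece given by (F). Hence $e_2,\dots,e_{k-1}\in\gamma$. If $P$ is not symmetric at $\omega$, we arrange, using $z_\omega$, that its part in $z_\omega\delta$ is trivial or is the shorter part. Then $e_2,\dots,e_{k-1}\in\delta$. Direct $P$ as $\delta$. We claim that
\begin{align}
\varphi(e_i)&<\varphi(e_{i+1}) &&\text{if } e_{i+1}\in\delta,\label{eq:phi}\\
\psi(e_{i+1})&<\psi(e_i) &&\text{if $e_i\in\delta$ and $P$ is not symmetric at $\omega$.}\label{eq:psi}
\end{align}
Both are clear if the two edges lie in $\delta$. If $e_1\notin\delta$ in \eqref{eq:phi}, there are two possibilities. Either we are in Case 3 and $e_1\in\cA_0$, so that $\varphi(e_1)\le C<\varphi(e_2)$. Or (F) gives $\iota\in VN$ such that $\iota e_1\in\delta$ precedes $e_2$. If $e_k\notin\delta$ in \eqref{eq:psi}, then (F) gives $|\omega e_k|<|\omega e_{k-1}|$. This proves the claim.

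Recall that points of an axis at distance $mp$ are $N$-equivalent. Suppose that $P$ is not symmetric at $\omega$ and that $k\ge m+2$. Since $|e_1e_{m+2}|+|e_2e_{m+1}|=mp$, we get
\[
\varphi(e_{m+2})\le\varphi(e_1)+|e_2e_{m+1}|<\varphi(e_{m+1}),
\qquad \psi(e_{m+2})<\psi(e_{m+1}).
\]
This contradicts the minimality of $\varphi+\psi$ at $e_{m+1}\in\delta$.

Suppose that $P$ is symmetric at $\omega$. The point $\omega^*$ of its axis at distance $mp/2$ before $\omega$ lies in $\cF$. Assume that $P$ has at least $(m+3)/2$ special edges before $\omega$. Counting back from $\omega$, let $e$ be the $\frac{m+3}2$-th and $e'$ the $\frac{m+1}2$-th. Then $|e\omega|<mp/2$ and $|e\omega|+|e'\omega|=(m+1)p/2$. So $\psi(e)\le|e\omega^*|<|e'\omega|=\psi(e')$, which together with \eqref{eq:phi} again contradicts minimality. Applying this also to $z_\omega P$, we see that $P$ has at most $(m+1)/2$ special edges on each side of $\omega$.

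\medskip
\noindent{\bf Step 6.} {\it In Cases 2 and 3 with $m=3$, there is no chain.}
\medskip

Let $P_1\cdots P_l$ be a chain. By Step 3, $\delta$ has a straight turn in its interior. Suppose that some $P_i$ with $1<i<l$ is not contained in one copy of $\delta$. Then it joins corresponding straight turns of two adjacent copies, so it is reversed by an involution. This involution preserves its axis, so $k(P_i)$ is even, which is false.

We may therefore assume that all junctions lie in $\delta$ and that the chain is directed as $\delta$. An arc cannot pass a straight turn. So $P_1$ and $P_l$ are already in the position of Step 5, and \eqref{eq:phi} and \eqref{eq:psi} apply to them.

On the axis of $P_1$, the point $\zeta_1'$ lies between the special edges $e_5$ and $e_6$. So $2p<|e_1\zeta_1'|<3p$, and
\[
\varphi(\zeta_1')<\varphi(e_1)+p<\varphi(e_2)+p=\varphi(e_4)<\varphi(\zeta_1).
\]
For $1<i<l$, the segment $[\zeta_{i-1}',\zeta_i']$ of the axis of $P_i$ contains exactly five special edges, so its length is between $2p$ and $3p$. Hence $\varphi(\zeta_i')<\varphi(\zeta_{i-1}')+p$, whereas $|P_i|>p$. By induction,
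\[
\varphi(\zeta_{l-1}')<\varphi(\zeta_{l-1}).
\]

If $P_l$ is not symmetric at $\omega$, then the argument for $P_1$, with \eqref{eq:psi} in place of \eqref{eq:phi}, gives $\psi(\zeta_{l-1}')<\psi(\zeta_{l-1})$. If it is symmetric, then by Step 5 it has two special edges on each side of $\omega$. In that case $\zeta_{l-1}'$ and the center $\omega^*$ lie between the same two consecutive special edges, so $\psi(\zeta_{l-1}')<p/2<\psi(\zeta_{l-1})$. In both cases $\varphi+\psi$ is smaller at $\zeta_{l-1}'$ than at $\zeta_{l-1}\in\delta$. This contradiction completes the proof.
\end{proof}

\end{document}
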